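# Quotients and localizations of $A_\infty$-categories: the universal property from idempotence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Tanaka proved that the standard models for quotients and localizations of $A_\infty$-categories over a commutative ring have the expected $\infty$-categorical universal properties. We give a short direct proof. Imposing a set of relations twice has the same effect as imposing it once, and this idempotence implies both universal properties. The proof needs no $A_\infty$-functor categories, no model structure, and no computation of mapping spaces.

## 1. Introduction

Fix a commutative ring $k$. A *unit* of an object $X$ in an $A_\infty$-category is a degree zero cycle $e_X$ such that left and right composition with $e_X$ are chain homotopic to the identity. A category is *unital* if every object has a unit, and a functor is unital if it preserves the classes $[e_X]$. We call $X$ a *zero object* if $[e_X]=0$. All morphism complexes to or from a zero object are contractible. The category $0$ has one object and only the zero morphism.

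Let $\mathcal C$ be the $\infty$-category obtained from the ordinary category of small unital $A_\infty$-categories and unital functors by inverting the quasi-equivalences. We write $\operatorname{Map}$ for its mapping spaces.

A complex is *K-flat* if tensoring with it preserves acyclic complexes. We call an $A_\infty$-category *flat* if its morphism complexes are K-flat. Homotopically projective complexes are K-flat [Sp], so the categories called cofibrant in [OT] are flat.

Write $\mathsf D(A|B)$ for the quotient of Lyubashenko–Ovsienko [LO], $\mathsf q(A|B)$ for that of Lyubashenko–Manzyuk [LM], and $A[W^{-1}]$ for the localization used by Ganatra–Pardon–Shende [GPS]. Their definitions are recalled below.

**Theorem.** *Let $A$ be a flat unital $A_\infty$-category.*

1. *Let $B\subset A$ be a nonempty full subcategory. Each of the functors $A\to\mathsf D(A|B)$ and $A\to\mathsf q(A|B)$ exhibits its target as the pushout of $0\leftarrow B\to A$ in $\mathcal C$.*
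2. *Let $W$ be a set of morphisms of $H^0A$. For every $E\in\mathcal C$, the restriction map*
$$\operatorname{Map}(A[W^{-1}],E)\longrightarrow\operatorname{Map}(A,E)$$
*is an equivalence onto the union of the components that invert $W$.*

For cofibrant $A$, these are the two main theorems of Oh and Tanaka [OT]. Section 7 treats their other formulations of (2) and the degenerate case $B=\varnothing$.

**Previous proofs.** The proof in [OT] rests on two substantial bodies of work. The first is the computation of the $A_\infty$-category of functors out of $\mathsf q(A|B)$, together with the comparison of $\mathsf q$ and $\mathsf D$ [LM, Theorems 1.3 and 7.4]. The second is Tanaka's identification of the mapping spaces of $\mathcal C$ with spaces of $A_\infty$-functors [Tan], which builds on the work of Canonaco–Ornaghi–Stellari [COS]. Further arguments then pass from functor categories to pushouts, and from pushouts to localizations.

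For dg categories, universal properties of the quotient are due to Keller [Ke], Drinfeld [Dr] and Tabuada [Tab1]. Tabuada's proof uses the model structure on dg categories. One could transport it to $\mathcal C$ by the rectification theorem of [COS, Tan], but $\mathsf q$ and $A[W^{-1}]$ would still need separate arguments.

**What is new.** The contribution is the proof, which uses none of the results just listed. It also requires only flatness in place of cofibrancy.

Both $\mathsf D(A|B)$ and $A[W^{-1}]$ are cases of one construction $A\mapsto A_R$, which satisfies
$$(A_R)_T=A_{R\sqcup T}.$$
This identity makes the construction an idempotent functor on categories with marked relations, and an idempotent functor is a reflection. The same idempotence gives a short comparison of $\mathsf q$ with $\mathsf D$. The outside inputs are elementary homological algebra, the bar, cobar and twisted complex constructions, and straightening for left fibrations.

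Several ingredients are familiar. The length filtration arguments of §3 are standard; compare [LO] and [GPS, §3.1]. Lemmas 3 and 4 are general facts found in Lurie's work. Tabuada [Tab2] used Drinfeld's quotient as an endofunctor on pairs of dg categories in order to construct a model structure.

## 2. Conventions

We use the suspended operations $b_n:(sA)^{\otimes n}\to sA$, of degree one, and the Koszul sign rule.

**Filtrations.** All filtrations are increasing, exhaustive, indexed by $\mathbb N$, and split as graded modules. If every graded piece of a filtered complex is acyclic, K-flat, or contractible, then so is the complex. For the last case, a graded-split extension with contractible quotient splits as complexes, so the complex is the direct sum of its graded pieces. Taking cones, a filtered map is a quasi-isomorphism, or a homotopy equivalence, if it is one on each graded piece.

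**Units.** If $e$ is a degree zero cycle with $[e]^2=[e]$, then composition with $e$ is idempotent up to homotopy. An invertible idempotent is the identity, so:

> **(U)** If $[e]^2=[e]$, and left and right composition with $e$ are homotopy equivalences, then $e$ is a unit.

A *homotopy isomorphism* is a functor that is the identity on objects and a homotopy equivalence on each morphism complex. If its source or its target is unital, then by (U) both are, and it is a unital quasi-equivalence.

**Twisted complexes.** Recall that $\operatorname{Tw}$ is an endofunctor of the ordinary category of unital $A_\infty$-categories, with a natural full inclusion $A\subset\operatorname{Tw}A$ [BLM]. Its objects are finite formal sums of shifts $X[i]$, equipped with a twisting element $\delta$. The suspended morphisms from $X[i]$ to $Y[j]$ are
$$k[-i]\otimes sA(X,Y)\otimes k[j].$$
An operation inserts copies of the $\delta$'s before, between and after its inputs in all possible ways, cancels adjacent factors $k[j]\otimes k[-j]$, and applies an operation of $A$.

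Each morphism complex of $\operatorname{Tw}A$ has a finite filtration whose graded pieces are sums of shifted morphism complexes of $A$. So $\operatorname{Tw}$ preserves flat categories, and it preserves functors that are quasi-isomorphisms on morphism complexes.

**Relations.** A *relation* in a unital category $A$ is either an object $X$ or a degree zero cycle $w:X\to Y$. The relation *holds* if $X$ is a zero object, respectively if $[w]$ is invertible. Put $Z_X=X$ and $Z_w=\operatorname{Cone}(w)$. Then
$$r\text{ holds}\iff Z_r\text{ is a zero object of }\operatorname{Tw}A. \tag{1}$$
For $r=w$, this follows from the ordinary Yoneda lemma, since $\operatorname{Tw}A(-,Z_w)$ is the mapping cone of composition with $w$.

A functor $f$ acts on relations through its object map and its linear term, and $\operatorname{Tw}f$ sends $Z_r$ to $Z_{f(r)}$.

## 3. Imposing relations

Let $G$ be an $A_\infty$-category. Its bar construction consists of the complexes of *words*
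$$\operatorname{Bar}G(X,Y)=\bigoplus_{n\ge1}\ \bigoplus_{X_1,\dots,X_{n-1}}sG(X,X_1)\otimes\cdots\otimes sG(X_{n-1},Y).$$
We call the tensor factors *letters* and the objects $X_i$ *interior vertices*. The coproduct is $\sum_Z\Delta_Z$, where $\Delta_Z$ sums over the ways of cutting a word at an interior vertex equal to $Z$. Each $\Delta_Z$ is a chain map.

Given $O\subset\operatorname{Ob}G$, keep only the complexes with $X,Y\in O$, and use the coproduct $\sum_{Z\in O}\Delta_Z$. Cutting each word at all its vertices in $O$ shows that this is again a tensor cocategory, now on the words with no interior vertex in $O$. It is therefore the bar construction of an $A_\infty$-category $G\langle O\rangle$ with object set $O$.

Explicitly, the suspended morphisms of $G\langle O\rangle$ are the words with no interior vertex in $O$. To compute $b_n(u_1,\dots,u_n)$, concatenate the words $u_i$. Then sum over all ways of applying an operation of $G$ to a block of consecutive letters that has all $n-1$ junctions in its interior.

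Three properties are immediate from the description by bar constructions.

* A functor $f:G\to G'$ with $f^{-1}(O')=O$ induces $G\langle O\rangle\to G'\langle O'\rangle$, compatibly with composition.
* One-letter words give a natural strict functor $\eta$ from the full subcategory on $O$ to $G\langle O\rangle$.
* For $O_1\subset O$, we have $G\langle O\rangle\langle O_1\rangle=G\langle O_1\rangle$.

The *length filtration* filters the morphism complexes of $G\langle O\rangle$ by the number of letters. Its graded pieces are sums of tensor products of the complexes $sG(-,-)$. A functor acts on them by tensor powers of its linear term.

If $G$ is unital, then $G\langle O\rangle$ is unital with the same units. Indeed, composition with a unit of $G$ preserves the length filtration, and on graded pieces it acts only on the first or last letter. It is therefore a homotopy equivalence, and (U) applies.

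Now let $R$ be a family of relations in a unital category $A$, with repetitions allowed. Let $A^R$ have object set $\operatorname{Ob}A\sqcup R$, with morphisms and operations taken from $\operatorname{Tw}A$ by letting $r$ stand for $Z_r$. Define
$$A_R=A^R\langle\operatorname{Ob}A\rangle,\qquad \eta:A\to A_R.$$
A unital functor $f:A\to A'$, together with a map of index sets $R\to R'$ covering $r\mapsto f(r)$, induces a unital functor $A_R\to A'_{R'}$. This is compatible with composition and with $\eta$.

The block formula above is the formula of [LO, Proposition 2.2]. Thus:

* For $R=\operatorname{Ob}B$, we have $A_R=\mathsf D(A|B)$.
* For $R$ the set of cycles representing elements of $W$, the category $A_R$ is the full subcategory of $\mathsf D(\operatorname{Tw}A\,|\,\{\operatorname{Cone}(w)\}_{w\in R})$ on the objects of $A$. This is the definition of $A[W^{-1}]$.

We regard relations in $A$ as relations in $A_R$ by means of $\eta$.

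**Lemma 1.** *Let $R$ and $T$ be families of relations in a unital category $A$.*

* **(a)** *If $A$ is flat, so is $A_R$. A quasi-equivalence $f:A\to A'$ of flat categories induces a quasi-equivalence $A_R\to A'_{fR}$, where $fR$ is the image family, still indexed by $R$.*
* **(b)** *We have $(A_R)_T=A_{R\sqcup T}$, and $\eta:A_R\to(A_R)_T$ is induced by the inclusion $R\subset R\sqcup T$.*
* **(c)** *Every $r\in R$ holds in $A_R$.*
* **(d)** *If every $t\in T$ holds in $A_R$, then $A_R\to A_{R\sqcup T}$ is a homotopy isomorphism.*
* **(e)** *The functor $A_R\to(A_R)_R$ obtained by applying the construction to $\eta:A\to A_R$ is a homotopy isomorphism.*

*Proof.* (a) Use the length filtration. Tensor products of K-flat complexes are K-flat, and tensor products of quasi-isomorphisms between them are quasi-isomorphisms. Essential surjectivity is inherited from $f$.

(b) It suffices to prove
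$$(A_R)^T=A^{R\sqcup T}\langle\operatorname{Ob}A\sqcup T\rangle, \tag{2}$$
and then apply $\langle\operatorname{Ob}A\rangle$. On both sides of (2), the suspended morphisms are the words of $A^{R\sqcup T}$ whose interior vertices lie in $R$. On the left, we absorb the shifts at the two ends into the first and last letters.

An operation on the left inserts twisting elements of the $Z_t$ as one-letter inputs, then chooses a block with all junctions in its interior. Such a block contains every inserted letter. We get the same terms by choosing the block first and inserting twisting elements into it afterwards, which is the operation on the right. Tensor factors are only reassociated, so the signs agree.

(c) Take $T=\{r'\}$ in (2), with $r'$ a second copy of $r$, and let $e$ be a unit of $Z_r$. The two-letter word $e\otimes e$ along $r'\to r\to r'$ has differential $b_2(e,e)$. Hence $[e]=[e]^2=0$, so $r'$ is a zero object of $(A_R)^T$. Now use (1).

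(d) By (1), the morphism complexes to or from each $Z_t$ in $\operatorname{Tw}(A_R)$ are contractible. So in the length filtration of $(A_R)_T$, all graded pieces of length at least two are contractible. The piece of length one is $A_R$. Now use (b).

(e) Under (b), this functor is the map $A_R\to A_{R\sqcup R}$ that includes the *second* copy of $R$. Apply (c) and (d), with the first copy in the role of $T$. ∎

## 4. Flat replacement

This section is unnecessary when $k$ is a field.

**Lemma 2.** *Let $C$ be the ordinary category of flat unital $A_\infty$-categories and unital functors. Then $C\to\mathcal C$ is a localization at the quasi-equivalences.*

*Proof.* For every unital $A$, we construct natural quasi-equivalences
$$A\longrightarrow UA\longleftarrow VA,$$
where $VA$ is always flat, and $UA$ is flat whenever $A$ is. Then $V$ and the inclusion of $C$ induce mutually inverse equivalences of localizations. Both constructions are standard. They are dg categories without strict units, and they send $A_\infty$-functors to dg functors.

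Let $UA$ be the cobar construction of $\operatorname{Bar}A$. Its morphisms are words of $A$ in which each gap between letters is marked as cut or uncut. The linear term of the canonical functor $A\to UA$ is the inclusion of the one-letter words. Filter by the number $n$ of letters. For $n\ge2$, the graded piece is the cone of an isomorphism, namely cutting the first gap, so it is contractible. Hence $A\to UA$ is a homotopy isomorphism.

To construct $p:VA\to UA$, start with the objects of $A$ and only zero morphisms. At each stage, consider all homogeneous pairs $(z,a)$, where $z$ is a cycle constructed so far and $a$ is a morphism of $UA$ with $da=p(z)$. For each pair, freely adjoin a generator $x$ with $dx=z$ and $p(x)=a$. Let $VA$ be the union of this sequence of stages. The construction is functorial. The map $p$ is injective on cohomology by construction, and surjective because we may take $z=0$.

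Inductively give each generator $x$ a positive integer weight greater than the total weight of every monomial in $dx$. The resulting filtration has free graded pieces with zero differential. So the morphism complexes of $VA$ are semifree, hence homotopically projective and K-flat. Quasi-isomorphisms between such complexes are homotopy equivalences. By (U), any cycle lifting the class of a unit of $UA$ is therefore a unit of $VA$. Thus $VA$, $p$, and the induced functors $Vf$ are unital. ∎

## 5. The universal property

We need two general facts. The first is a case of [Ker, Tag 038X], and the second is part of [HTT, Proposition 5.2.7.4]. We include their proofs.

**Lemma 3.** *Let $C\to\mathcal C$ be the localization of a category at a class $\mathsf w$, and let $M:\mathcal C\to\mathrm{Set}$ be a functor. Let $P$ and $\mathcal P$ be the categories of elements of $M$ over $C$ and over $\mathcal C$. Then $P\to\mathcal P$ is a localization at the arrows lying over $\mathsf w$.*

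*Proof.* Let $\mathcal S$ denote spaces in a sufficiently large universe. By straightening, taking fibers gives an equivalence $\operatorname{Fun}(\mathcal C,\mathcal S)_{/M}\simeq\operatorname{Fun}(\mathcal P,\mathcal S)$, and likewise for $C$ and $P$. Since $M$ inverts $\mathsf w$, a functor $C\to\mathcal S$ over $M$ inverts $\mathsf w$ exactly when it does so on each fiber.

Thus restriction along $j:P[\mathsf w^{-1}]\to\mathcal P$ is an equivalence on $\mathcal S$-valued functors. So is its left adjoint, which acts as $j^{\mathrm{op}}$ on corepresentable functors. Hence $j$ is fully faithful. It is clearly essentially surjective. ∎

**Lemma 4.** *Let $L$ be an endofunctor of an $\infty$-category, and let $\eta:\mathrm{id}\to L$ be a natural transformation. If $\eta_{Lx}$, $L\eta_x$ and $\eta_y$ are equivalences, then so is $\eta_x^*:\operatorname{Map}(Lx,y)\to\operatorname{Map}(x,y)$.*

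*Proof.* Define a map in the other direction by $\beta(f)=\eta_y^{-1}\circ Lf$. By naturality, $\eta_x^*\beta$ is homotopic to the identity, and $\beta\eta_x^*$ is homotopic to precomposition with the equivalence $\eta_{Lx}^{-1}\circ L\eta_x$. ∎

The *class* of a relation is its isomorphism class, as an object of $H^0A$ or of the arrow category of $H^0A$. Whether a relation holds depends only on its class. A quasi-equivalence induces a bijection on classes, and it preserves and reflects the property of holding. So every morphism of $\mathcal C$ acts on classes, and sends classes that hold to classes that hold.

Let $\operatorname{Map}_R(A,E)\subset\operatorname{Map}(A,E)$ be the union of the components that make every relation in $R$ hold in $E$.

**Proposition 5.** *Let $R$ be a set of relations in a flat unital category $A$. For every $E\in\mathcal C$, the map*
$$\eta^*:\operatorname{Map}(A_R,E)\longrightarrow\operatorname{Map}_R(A,E)$$
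*is an equivalence.*

*Proof.* By Lemma 2, we may work with $C$ and assume that $E$ is flat. Let $M(A)$ be the set of all sets of classes of relations in $A$. Direct image makes $M$ a functor $\mathcal C\to\mathrm{Set}$. Form $P$ and $\mathcal P$ as in Lemma 3. Their objects are pairs $(A,m)$ with $m\in M(A)$, and
$$\operatorname{Map}_{\mathcal P}\big((A,m),(E,n)\big)=\{f\in\operatorname{Map}(A,E): f_*m=n\}, \tag{3}$$
a union of components.

Let $R(m)$ be the set of all relations whose class belongs to $m$. By §3,
$$L(A,m)=(A_{R(m)},\eta_*m)$$
is an endofunctor of the ordinary category $P$, with a natural transformation $\eta:\mathrm{id}\to L$. Lemma 1(c,d) gives:

> **(∗)** If $S\subset R(m)$ meets every class in $m$, then $A_S\to A_{R(m)}$ is a quasi-equivalence.

We check three properties.

*(i) $L$ preserves quasi-equivalences.* Let $f:(A,m)\to(A',m')$ be one. Choose $S\subset R(m)$ with exactly one member in each class of $m$. Then $fS$ has exactly one member in each class of $m'$. In the commutative square
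$$\begin{array}{ccc}A_S&\longrightarrow&A'_{fS}\\ \downarrow&&\downarrow\\ A_{R(m)}&\longrightarrow&A'_{R(m')}\end{array}$$
the top arrow is a quasi-equivalence by Lemma 1(a), and the vertical arrows are quasi-equivalences by (∗). Hence so is the bottom arrow.

*(ii) If all classes in $n$ hold in $E$, then $\eta_{(E,n)}$ is a quasi-equivalence.* This is Lemma 1(d) with empty first family. By Lemma 1(c), it applies in particular to $(E,n)=L(A,m)$.

*(iii) $L\eta_{(A,m)}$ is a quasi-equivalence.* With $S=R(m)$, it is the composite
$$A_S\longrightarrow(A_S)_S\longrightarrow(A_S)_{R(\eta_*m)}.$$
These arrows are quasi-equivalences by Lemma 1(e) and (∗).

By (i) and Lemma 3, both $L$ and $\eta$ descend to $\mathcal P$. By (ii), (iii) and Lemma 4,
$$\operatorname{Map}_{\mathcal P}\big(L(A,m),(E,n)\big)\xrightarrow{\ \simeq\ }\operatorname{Map}_{\mathcal P}\big((A,m),(E,n)\big)$$
whenever all classes in $n$ hold.

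Let $m$ be the set of classes of members of $R$, and take the disjoint union over all such $n$. By (3), the right side becomes $\operatorname{Map}_R(A,E)$. The left side becomes all of $\operatorname{Map}(A_{R(m)},E)$, because the classes in $\eta_*m$ already hold. Finally, (∗) lets us replace $A_{R(m)}$ by $A_R$. ∎

**Proof of part (2) of the Theorem.** Apply Proposition 5 to the set of cycles representing elements of $W$. ∎

**Proof of part (1) for $\mathsf D$.** Consider the strictly commutative square on the left below. By Proposition 5, applied to $A$ and to $B$ with $R=\operatorname{Ob}B$, the functor $\operatorname{Map}(-,E)$ takes it to the square on the right:
$$\begin{array}{ccc}B&\longrightarrow&A\\ \downarrow&&\downarrow\\ \mathsf D(B|B)&\longrightarrow&\mathsf D(A|B)\end{array}
\qquad\qquad
\begin{array}{ccc}\operatorname{Map}(B,E)&\longleftarrow&\operatorname{Map}(A,E)\\ \uparrow&&\uparrow\\ \operatorname{Map}_R(B,E)&\longleftarrow&\operatorname{Map}_R(A,E).\end{array}$$
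The right square is a homotopy pullback. Its vertical maps are inclusions of components, and a map out of $A$ kills the objects of $B$ exactly when its restriction to $B$ does. So the left square is a pushout.

The category $\mathsf D(B|B)$ is nonempty and consists of zero objects, by Lemma 1(c). Hence $\mathsf D(B|B)\to0$ is a quasi-equivalence under $B$. ∎

## 6. The Lyubashenko–Manzyuk model

In this section, categories have object set $\operatorname{Ob}A$ and need not be unital, and functors are the identity on objects. Call $E$ *null* if $E(X,Y)$ is contractible whenever $X$ or $Y$ lies in $B$.

We recall the construction of [LM, §5]. The category $QE=\mathsf Q(E|B)$ is freely generated over $E$ by the $A_\infty$-operations and by operators $H$ of degree $-1$. These operators act on the morphism complexes with an endpoint in $B$, subject to
$$b_1H+Hb_1=1,\qquad H^2=0.$$
The construction is functorial for strict functors, and there is a natural strict inclusion $\epsilon_E:E\to QE$.

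Explicitly, the morphisms of $QE$ form a direct sum over planar rooted trees whose leaves carry composable tensor factors $sE(X,Y)$. Vertices of arity $n\ge2$ stand for $b_n$. Unary vertices stand for $H$; they occur only where $H$ is defined, and no two are adjacent. A vertex whose inputs are all leaves must be unary, since otherwise it is evaluated in $E$.

By definition [LM, §1], $\mathsf q(A|B)=Q\tilde A$, where $A\to\tilde A$ is the Yoneda homotopy isomorphism to a dg category. Since $\tilde A$ is flat and the pair $\tilde B\subset\tilde A$ is equivalent to $B\subset A$, we may replace $A$ by $\tilde A$. The next proposition then completes the proof of the Theorem.

**Proposition 6.** *For unital $A$, there is a homotopy isomorphism $\pi:QA\to\mathsf D(A|B)$ with $\pi\epsilon_A=\eta_A$.*

*Proof.* Write $DE=\mathsf D(E|B)$, whose definition does not require units. All functors in this proof are strict. The category $QE$ is always null, and $DA$ is null by Lemma 1(c). We make two observations.

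*First, any functor $E\to E'$ with $E'$ null extends to $QE$.* Choose contractions $H$ of the relevant complexes of $E'$, and replace $H$ by $Hb_1H$ to arrange $H^2=0$. Freeness gives the extension.

*Second, if $E$ is null, then $\eta_E$ and $\epsilon_E$ are homotopy isomorphisms.* For $\eta_E$, use the length filtration. For $\epsilon_E$, give $H$ weight $1$ and $b_n$ weight $2n-3$ for $n\ge2$, and filter trees by total weight. Deleting an $H$, splitting a $b_n$ into two vertices, and evaluating a vertex in $E$ all lower the weight. So on graded pieces the differential acts only on the leaves. The piece of weight zero is $E$. Every other tree has an $H$ applied directly to a leaf, and that leaf is a contractible tensor factor. This proves the observation.

In particular, $DQA$ is null. Also, by naturality of $\epsilon$, a functor $g$ between null categories is a homotopy isomorphism if and only if $Qg$ is.

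Extend the identity of $QA$ to $\mu:QQA\to QA$, using the given operators $H$ of $QA$. By freeness, $\mu$ is a left inverse of both $\epsilon_{QA}$ and $Q\epsilon_A$. Since $\epsilon_{QA}$ is a homotopy isomorphism, so are $\mu$ and $Q\epsilon_A$.

Now extend $\eta_A$ to $\pi:QA\to DA$, and consider
$$QA\xrightarrow{\ \pi\ }DA\xrightarrow{\ D\epsilon_A\ }DQA\xrightarrow{\ D\pi\ }DDA.$$
The composite of the last two arrows is $D\eta_A$, which is a homotopy isomorphism by Lemma 1(e). The composite $g$ of the first two satisfies $g\epsilon_A=\eta_{QA}\epsilon_A$, by naturality of $\eta$. Therefore
$$Qg\circ Q\epsilon_A=Q\eta_{QA}\circ Q\epsilon_A.$$
Both $Q\epsilon_A$ and $Q\eta_{QA}$ are homotopy isomorphisms, so $Qg$ is one, and hence so is $g$.

On each morphism complex, $D\epsilon_A$ thus has both a left and a right homotopy inverse. So it is a homotopy isomorphism, and so is $\pi$. ∎

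## 7. Complements

**The essential image formulation.** In [OT], the localization is also described as the essential image of $A$ in the quotient of $\operatorname{Tw}A$ by the cones of $W$. Since $\operatorname{Tw}A$ is flat, this quotient is computed by $\mathsf D$. The inclusion of $A[W^{-1}]$ into the essential image is a quasi-equivalence, so part (2) applies to it. Closing the set of cones under isomorphism changes nothing, by Lemma 1(d).

**Internal homs.** Oh and Tanaka give an equivalent form of (2) in terms of internal homs $[-,-]$. It refers to the closed symmetric monoidal structure that $\mathcal C$ inherits from its equivalence with the $\infty$-category of dg categories [COS, Tan]. Given that structure, this form follows from (2) as follows.

The natural equivalence $\operatorname{Map}(K,[A,E])\simeq\operatorname{Map}(A,[K,E])$ shows that
$$[A[W^{-1}],E]\longrightarrow[A,E]$$
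is a monomorphism in $\mathcal C$. Represent it by a fibration $F\to F'$ of dg categories. The diagonal $F\to F\times_{F'}F$ is then a quasi-equivalence, so the surjections on morphism complexes have acyclic kernels. Hence the functor is fully faithful, and so is its nerve. Taking $K=k$ identifies its essential image with the functors that invert $W$.

**Empty $B$.** Let $LA$ be $A$ with a zero object adjoined. This functor preserves quasi-equivalences, and both maps $LA\to LLA$ are quasi-equivalences. By Lemma 4, the map $\operatorname{Map}(LA,E)\to\operatorname{Map}(A,E)$ is an equivalence if $E$ has a zero object. Otherwise its source is empty. The same holds for the empty category, and $L\varnothing=0$.

So the pushout of $0\leftarrow\varnothing\to A$ is $LA$, whereas $\mathsf D(A|\varnothing)\simeq\mathsf q(A|\varnothing)\simeq A$. Part (1) therefore holds for $B=\varnothing$ exactly when $A$ has a zero object. This restriction is tacit in [OT].

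## References

[BLM] Yu. Bespalov, V. Lyubashenko, O. Manzyuk, *Pretriangulated $A_\infty$-categories*, Proc. Inst. Math. NAS Ukraine 76, Kyiv, 2008.

[COS] A. Canonaco, M. Ornaghi, P. Stellari, *Localizations of the categories of $A_\infty$ categories and internal Homs over a ring*, arXiv:2404.06610.

[Dr] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004), 643–691.

[GPS] S. Ganatra, J. Pardon, V. Shende, *Covariantly functorial wrapped Floer theory on Liouville sectors*, Publ. Math. IHÉS 131 (2020), 73–200.

[HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton, 2009.

[Ke] B. Keller, *On the cyclic homology of exact categories*, J. Pure Appl. Algebra 136 (1999), 1–56.

[Ker] J. Lurie, *Kerodon*, https://kerodon.net.

[LM] V. Lyubashenko, O. Manzyuk, *Quotients of unital $A_\infty$-categories*, Theory Appl. Categ. 20 (2008); arXiv:math/0306018.

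[LO] V. Lyubashenko, S. Ovsienko, *A construction of quotient $A_\infty$-categories*, Homology Homotopy Appl. 8 (2006); arXiv:math/0211037.

[OT] Y.-G. Oh, H. L. Tanaka, *$\infty$-categorical universal properties of quotients and localizations of $A_\infty$-categories*, arXiv preprint, first posted March 2020, revised version.

[Sp] N. Spaltenstein, *Resolutions of unbounded complexes*, Compositio Math. 65 (1988), 121–154.

[Tab1] G. Tabuada, *On Drinfeld's dg quotient*, J. Algebra 323 (2010), 1226–1240; see also *Théorie homotopique des DG-catégories*, arXiv:0710.4303.

[Tab2] G. Tabuada, *Homotopy theory of dg categories via localizing pairs and Drinfeld's dg quotient*, Homology Homotopy Appl. 12 (2010), 187–219.

[Tan] H. L. Tanaka, *Unitalities and mapping spaces in $A_\infty$-categories*, arXiv:2407.05532.
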